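\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\title{A necessary and sufficient condition for\\
single parameter scaling in $1D$ random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\TV}{{\cal T}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}
\maketitle

\begin{abstract}
Single parameter scaling predicts that, at weak disorder, the variance
$\sigma$ in the central limit theorem for random transfer matrices
agrees with the Lyapunov exponent $\gamma$. We determine when this is
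true near a critical point, anomalies included. Under a Lindeberg
condition one always has $\liminf\sigma/\gamma\geq1$, and the ratio
tends to $1$ if and only if an explicit anisotropy parameter tends to
$0$. Away from the anomaly we obtain the optimal error. For heavy tails
without resonances the inequality persists, and the Lindeberg condition
becomes necessary for equality. An example shows that the inequality
can fail when heavy tails and resonances are combined.
\end{abstract}

\section{Introduction and main results}

Waves in a disordered wire with one channel are governed by a product
of independent random $2\times2$ matrices. The logarithm of its norm
grows at a rate $\gamma$, the Lyapunov exponent, and has Gaussian
fluctuations with a variance $\sigma$ per step \cite{Tut,LeP,BL}.
Single parameter scaling \cite{ATAF} asserts that at weak disorder
$\sigma=\gamma$, and that the growth exponent $\hat\gamma$ of the
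averaged Landauer resistance is $2\gamma$.

Schrader, Schulz-Baldes and Sedrakyan \cite{SSS} tested this for
families $T_\lambda$ which at $\lambda=0$ are conjugate to rotations by
a random angle $\eta$. If $\EE e^{2ij\eta}\neq1$ for $j=1,2,3$, they
proved that $\gamma$ and $\hat\gamma/2$ equal
$D\lambda^2+\Oo(\lambda^3)$, and that so does $\sigma$ if $D>0$.
Drabkin and Schulz-Baldes \cite{DS} treated bounded perturbations of
the identity. They obtained $\sigma=\gamma+\Oo(\lambda^3)$ when the
mean perturbation is elliptic and $\sigma=o(\gamma)$ when it is
hyperbolic. When it vanishes they derived expressions for the leading
coefficients, whose equality they regard as accidental. Malicet
\cite{Mal} gave estimates on $\gamma$ which do not refer to a
parametrization. In the physics literature, Schomerus and Titov
\cite{ST} calculated $\sigma/\gamma\approx1.047$ at the band center
anomaly \cite{KW} of the Anderson model, and its crossover to $1$. For
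Cauchy disorder the ratio is $2$ \cite{DLA,TS}, and a perturbative
calculation of Texier \cite{Tex} gives $2/\tau$ for tails of index
$\tau<2$.

Here the sufficient conditions of \cite{SSS} are replaced by a
criterion. It applies to sequences of distributions, without a smooth
parametrization and without the hypothesis $D>0$. It also shows that an
anomaly can only increase $\sigma/\gamma$, so that no accidental
equality occurs. The reason is that at the anomaly the cumulant
generating function $L(q)$ becomes a Feynman-Kac exponent with coupling
constant $q(q+2)/4$. For reversible diffusions, a reduction of this
kind to the Lam\'e equation is due to Chetrite, Delannoy and Gaw\c edzki
\cite{CDG}. We obtain it in the presence of an arbitrary drift and
jumps of the phase. The other ingredients are recursions for Fourier
coefficients as in \cite{SSS}, a conjugation related to that of
\cite{Mal}, and Le Page's contraction argument \cite{LeP}, which we make
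uniform up to degenerate limits.

\vspace{.2cm}

We now state the results. Scalar phases play no role, so the matrices
are taken in ${\rm SL}(2,\RR)$. Identify $\RR^2$ with $\CC$ and write
the polar decomposition as
$$
T=R_\eta\,e^{P_\beta}\,,\qquad R_\eta x=e^{i\eta}x\,,\qquad
P_\beta x=\overline{\beta x}\,,\qquad r=|\beta|=\log\|T\|\,.
$$
Let $\TV(N)=T_N\cdots T_1$ be a product of independent copies of a
random $T$. With $x$ denoting unit vectors, set
$$
\gamma=\lim_N\frac1N\,\EE\log\|\TV(N)\|\,,\qquad
L(q)=\lim_N\frac1N\log\sup_x\EE\|\TV(N)x\|^q\,,
$$
as well as $\hat\gamma=L(2)/2$ and
$\sigma=\lim_N\frac1N{\rm Var}\log\|\TV(N)x\|$. In the situations below
$L$ is analytic near $0$, with $L'(0)=\gamma$ and $L''(0)=\sigma$. The
relevant one-step quantities are
$$
s=\EE|\beta|^2,\qquad w=\EE\beta^2,\qquad m_j=\EE e^{2ij\eta},\qquad
\delta_j=|1-m_j|\,,
$$
the moments $M_k=\EE(\min(r,1)^k\|T\|^b)$ for some fixed $b>0$, and the
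{\it anisotropy}
\begin{equation}\label{eq-a}
a\;=\;\frac{|w|}{s+\delta_2}\;\in\;[0,1]\,.
\end{equation}
All limits below refer to a sequence of distributions whose index is
suppressed.

\begin{defini}
The sequence is weakly disordered if $s>0$ and
$$
\EE\beta=0\,,\qquad s/\delta_1\to0\,,\qquad M_2=\Oo(s)\,.
$$
It is a Lindeberg sequence if moreover $M_3=o(s)$.
\end{defini}

The condition $\EE\beta=0$ is a choice of basis (Lemma
\ref{lem-center}). The second condition holds at every critical point
in the sense of \cite{SSS}. The Lindeberg condition is automatic if
$\|T\|\to1$ uniformly. Statements about $\hat\gamma$ are always made
for $b\geq2$.

\begin{theo}\label{theo-main}
For every Lindeberg sequence with $\gamma>0$:

\noindent{\rm (i)} $\liminf\sigma/\gamma\geq1$ and
$\liminf\hat\gamma/\gamma\geq2$.

\noindent{\rm (ii)} Each of the relations $\sigma/\gamma\to1$ and
$\hat\gamma/\gamma\to2$ is equivalent to $a\to0$. In this case
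$\gamma\sim s/2$, $L(q)/\gamma\to q+q^2/2$ for real $|q|\leq b$, and the
cumulants $L^{(k)}(0)$, $k\geq3$, are $o(\gamma)$.

\noindent{\rm (iii)} Each of the relations $\sigma/\gamma\to\infty$ and
$\hat\gamma/\gamma\to\infty$ is equivalent to $a\to1$.
\end{theo}

If $\limsup a<1$, positivity of $\gamma$ is automatic (Proposition
\ref{prop-lyap}).

\begin{theo}\label{theo-rate}
For a Lindeberg sequence with $\liminf\delta_1>0$ and $\limsup a<1$,
$$
L(q)\;=\;\frac s4\,q(q+2)+\Oo(M_4+a|w|)
$$
uniformly in a fixed complex neighborhood of $q=0$. Hence
$\gamma-s/2$, $\sigma-s/2$ and every higher cumulant are
$\Oo(M_4+a|w|)$. Moreover $\hat\gamma=s+\Oo(M_4)$.
\end{theo}

Neither error term can be omitted. The first is attained by the fourth
order formulas of \cite{SSS} for the Anderson model, and the second by
Theorem \ref{theo-main} when $a$ has a limit in $(0,1)$. For the
families of \cite{SSS} one obtains the following. Dots denote
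derivatives at $\lambda=0$.

\begin{coro}\label{coro-family}
Let $\eta_\lambda$, $\beta_\lambda$ be $C^2$ in $\lambda$ with uniformly
bounded derivatives, $\beta_0=0$ and $\EE e^{2i\eta_0}\neq1$. Put
$$
\tilde\beta=\dot\beta-
\frac{1-e^{2i\eta_0}}{1-\EE e^{2i\eta_0}}\;\EE\dot\beta\,,\qquad
D=\frac12\,\EE|\tilde\beta|^2 .
$$
{\rm (i)} If $\EE e^{4i\eta_0}\neq1$, then, whether or not $D>0$,
$$
\sigma=\gamma\,(1+\Oo(\lambda^2))\,,\qquad
\hat\gamma=2\gamma\,(1+\Oo(\lambda^2))\,.
$$
{\rm (ii)} Let $\EE e^{4i\eta_0}=1$, $D>0$, and $\gamma>0$ for
$\lambda\neq0$. If $\EE\dot\eta\neq0$ or $\EE\tilde\beta^2=0$, then
$\sigma/\gamma\to1$. Otherwise $\liminf\sigma/\gamma>1$.
\end{coro}

Thus the condition for $j=3$ is superfluous, and the relative error is
$\lambda^2$ instead of $\lambda$. In the absence of resonances, the
Lindeberg condition can be dropped as well.

\begin{theo}\label{theo-heavy}
Consider a weakly disordered sequence with $s/\delta_j\to0$ for all
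$j\geq1$. Set $F(y)=\frac12\log(1+y^2)$ and
$G(y)=\int_0^y\log(1+t^2)\,dt/t$. Then
$$
\gamma\sim\EE F(\sinh r)\,,\qquad \sigma\sim\EE G(\sinh r)\,.
$$
In particular $\liminf\sigma/\gamma\geq1$, and $\sigma/\gamma\to1$ if
and only if $\EE(r^2;r>\epsilon)=o(s)$ for all $\epsilon>0$.
\end{theo}

These theorems suggest that $\liminf\sigma/\gamma\geq1$ for all weakly
disordered sequences. This is false (Proposition \ref{prop-counter}).
We give no criterion when heavy tails and resonances occur together,
nor in the band edge regime where $s/\delta_1$ does not tend to $0$.
The proofs occupy Sections \ref{sec-norm} to \ref{sec-heavy}. Section
\ref{sec-Anderson} applies the results to the Anderson model, where
they yield a sharp condition on the energy and the ratio $2/\tau$.

\section{Normal form of the transfer matrices}\label{sec-norm}

The function $L$, as well as $\gamma$ and $\sigma$, is invariant under
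deterministic conjugation. We use this freedom to center $\beta$.
Throughout, $c$ and $C$ are positive constants which do not depend on
the index of the sequence, but may depend on a Fourier index $j$. We
will often use
\begin{equation}\label{eq-L2}
\EE|1-e^{2ij\eta}|^2=2\re(1-m_j)\leq2\delta_j\,.
\end{equation}

\begin{lemma}\label{lem-center}
Let $\varrho=(|\EE\beta|+s)/\delta_1$ be sufficiently small. There is
$\zeta\in\CC$ with $|\zeta|\leq C\varrho$ such that
$T'=e^{P_\zeta}Te^{-P_\zeta}$ satisfies $\EE\beta'=0$. With
$\Delta=(e^{2i\eta}-1)\zeta$,
$$
|\beta'-\beta-\Delta|\leq C|\zeta|(|\beta|+|\Delta|)\,,\qquad
|m_j'-m_j|\leq C(s+\varrho^2\delta_1)\,.
$$
\end{lemma}

\noindent{\bf Proof.} For any small $\zeta$,
$$
T'=R_\eta\,e^{P_{\zeta+\Delta}}e^{P_\beta}e^{-P_\zeta}
=R_{\eta+\chi}\,e^{P_{\beta'}}\,,
$$
and $H=(\chi,\beta'-\beta-\Delta)$ is a smooth function of
$(\zeta,\Delta,\beta)$. It vanishes for $\beta=\Delta=0$ and for
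$\zeta=\Delta=0$. As $|\Delta|\leq2|\zeta|$, this gives
$|H|\leq C|\zeta|(|\beta|+|\Delta|)$ for $|\beta|\leq1$. The same holds
for $|\beta|\geq1$, because then the logarithm of the norm and the
singular directions change by $\Oo(|\zeta|)$. Furthermore
$H=B_\zeta(\beta,\Delta)+\Oo(|\beta|^2+|\Delta|^2)$ with a deterministic
real linear map $B_\zeta=\Oo(|\zeta|)$. By (\ref{eq-L2}),
$$
|\EE H|\leq C\big(|\zeta|\,|\EE\beta|+s+\delta_1|\zeta|^2\big)\,,\qquad
\EE\beta'=(m_1-1)\zeta+\Oo\big(\delta_1(\varrho+|\zeta|^2)\big)\,.
$$
On a circle $|\zeta|=C\varrho$ the term $(m_1-1)\zeta$ dominates. So the
continuous map $\zeta\mapsto\EE\beta'$ has winding number one and
vanishes inside the circle. Finally,
$$
m_j'-m_j=2ij\,\EE\chi+2ij\,\EE\big((e^{2ij\eta}-1)\chi\big)
+\Oo(\EE\chi^2)\,.
$$
Here $\EE\chi^2\leq C\varrho^2(s+\varrho^2\delta_1)$ and
$\EE|e^{2ij\eta}-1|^2\leq2j^2\delta_1$, so the Cauchy-Schwarz inequality
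gives the last claim. \hfill$\Box$

\vspace{.2cm}

\noindent{\bf Deduction of Corollary \ref{coro-family}.} Here
$\varrho=\Oo(\lambda)$. After centering, one has
$\beta=\lambda\tilde\beta+\Oo(\lambda^2)$ uniformly, and the $m_j$ have
changed by $\Oo(\lambda^2)$. If $s=0$, all exponents vanish. Otherwise
we have a Lindeberg sequence with $M_4\leq C\lambda^2s$. In case (i),
$a|w|\leq Cs^2\leq C\lambda^2s$ and Theorem \ref{theo-rate} applies. In
case (ii),
$$
s\sim2D\lambda^2,\qquad w=\lambda^2\,\EE\tilde\beta^2+o(\lambda^2),\qquad
1-m_2=-4i\lambda\,\EE\dot\eta+\Oo(\lambda^2)\,.
$$
Hence $a\to0$ in the first alternative and $\liminf a>0$ in the second.
Now apply Theorem \ref{theo-main} along subsequences. \hfill$\Box$

\section{Further preliminaries and notations}\label{sec-prelim}

From now on the sequence is weakly disordered and its index is large.
A direction is represented by a unit vector $x$ or by
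$z=x^2=e^{i\varphi}$. We use the distance $d(x,y)=|x\wedge y|\leq1$, the
H\"older seminorm $[f]_\alpha$, and the norm
$\|f\|_\alpha=\|f\|_\infty+[f]_\alpha$. For $g\in{\rm SL}(2,\RR)$,
\begin{equation}\label{eq-dist}
d(gx,gy)=\frac{d(x,y)}{\|gx\|\,\|gy\|}\,,\qquad
\frac{\|gx\|}{\|gy\|}\leq1+\sqrt2\,\|g\|^2d(x,y)\,.
\end{equation}
Since $\log(1+t)\leq t^\alpha/\alpha$, it follows for
$|q|\leq\alpha\leq1$ that
\begin{equation}\label{eq-holder}
\big\|\log\|g\cdot\|\,\big\|_\alpha\leq\frac C\alpha\|g\|^{2\alpha},\qquad
\big\|\,\|g\cdot\|^qf(g\,\cdot)\big\|_\alpha\leq
C\|g\|^{5\alpha}\|f\|_\alpha\,.
\end{equation}

The convex function $t\mapsto\log\|e^{tP_\beta}x\|$ has slope
$\re\beta z$ at $0$. Its second derivative is at most $2r^2$ and equals
$2(\im\beta z)^2$ at $0$. Because $\EE\beta=0$, the mean increment
$\phi(x)=\EE\log\|Tx\|$ therefore satisfies
\begin{equation}\label{eq-phi}
0\leq\phi\leq s\,,\qquad
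\phi=\EE(\im\beta z)^2+\Oo(M_3)=\tfrac12(s-\re wz^2)+\Oo(M_3)\,.
\end{equation}
Let $x_n$ be the direction of $\TV(n)x_0$. Every stationary measure
$\nu$ of this Markov chain satisfies $\nu(\phi)\leq\gamma$, with
equality for at least one of them \cite{FK}. In particular
$\gamma\leq s$.

Next introduce
$$
\Ll_qf(x)=\EE\,\|Tx\|^qf(Tx)\,,\qquad p=\frac q2\,,\qquad
\kappa=p(p+1)\,,\qquad\alpha_0=\frac{\min(b,1)}5\,.
$$
The extension of $z^j$ which is homogeneous of degree $q$ is
$x^{p+j}\bar x^{p-j}$. On such functions $P_\beta$ acts as the
derivation $Y=\overline{\beta x}\,\partial_x+\beta x\,\partial_{\bar x}$,
so that
\begin{eqnarray*}
Yz^j&=&(p+j)\,\bar\beta\,z^{j-1}+(p-j)\,\beta\,z^{j+1}\,,\\
\tfrac12Y^2z^j&=&(\kappa-j^2)|\beta|^2z^j
+\tfrac12(p+j)(p+j-1)\,\bar\beta^2z^{j-2}\\
&&+\;\tfrac12(p-j)(p-j-1)\,\beta^2z^{j+2}\,.
\end{eqnarray*}
Taylor's formula for $r\leq1$ and direct bounds for $r\geq1$ give
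\begin{equation}\label{eq-taylor}
\Ll_qz^j=\EE\Big(e^{2ij\eta}\sum_{k<K}\frac{Y^kz^j}{k!}\Big)+\Oo(M_K)\,,
\qquad K=2,3,4\,.
\end{equation}
This holds in the supremum norm for real $|q|\leq b$. By
(\ref{eq-holder}) it holds in $\|\cdot\|_{\alpha_0}$ for complex
$|q|\leq\alpha_0$.

We call a functional $\ell$ with $\ell(1)=1$ and
$\ell\Ll_q=e^{L(q)}\ell$ {\it admissible} in two cases. Either $q$ is
real, $|q|\leq b$ and $\ell$ is a probability measure, or
$|q|\leq\alpha_0$ and $|\ell(f)|\leq C\|f\|_{\alpha_0}$. Measures of the
first kind exist, because $e^{L(q)}$ is the spectral radius of a
positive operator on the continuous functions. For $q=0$ they are the
stationary measures.

\begin{lemma}\label{lem-fourier}
Let $\ell$ be admissible and $c_j=\ell(z^j)$. Then
\begin{equation}\label{eq-zero}
e^{L(q)}=1+\kappa s+\tfrac12p(p-1)(wc_2+\bar wc_{-2})+\Oo(M_3)
=1+\Oo(s)\,,
\end{equation}
\begin{equation}\label{eq-cj}
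|c_j|\leq C\sqrt{\frac s{s+\delta_j}}\,,\qquad
|wc_{\pm2}|\leq Cs\sqrt a\,.
\end{equation}
The bounds {\rm(\ref{eq-cj})} also hold for the average of the laws of
$x_0,\dots,x_{n-1}$ if $n\geq1/s$.
\end{lemma}

\noindent{\bf Proof.} Apply $\ell$ to (\ref{eq-taylor}). For $j=0$ this
is (\ref{eq-zero}). By centering and (\ref{eq-L2}), the expectations of
$\beta e^{2ij\eta}$ and $\bar\beta e^{2ij\eta}$ are bounded by
$\sqrt{2s\delta_j}$. Hence $K=2$ gives
$\delta_j|c_j|\leq C(\sqrt{s\delta_j}+s)$. Together with $|c_j|\leq C$
and $|w|\leq s$, this proves (\ref{eq-cj}). The averaged law is
stationary up to an error $2/n\leq2s$, so the same argument applies to
it. \hfill$\Box$

\section{Asymptotics of the Lyapunov exponent}\label{sec-lyap}

Consider a Lindeberg sequence with $a\to a_\infty>0$, so that
$\delta_2=\Oo(s)$. Conjugating by a rotation, we may suppose $w\geq0$.
Set $U=e^{4i\eta}$. Since $1-U^k=k(1-U)+\Oo(|1-U|^2)$, one has
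$\delta_j=\Oo(s)$ for all even $j$. Along a subsequence,
\begin{equation}\label{eq-limit}
\frac ws\to\omega\in(0,1]\,,\qquad
\frac{1-m_j}s\to d_j\quad(j\mbox{ even})\,,\qquad
a_\infty=\frac\omega{1+|d_2|}\,.
\end{equation}
Here $\re d_j\geq0$, and $d_2=0$ implies that all $d_j$ vanish.

\begin{lemma}\label{lem-limit}
Suppose {\rm(\ref{eq-limit})} and let $q$ be real, $|q|\leq b$. Let
$(\Lambda,\ell_\infty)$ be a limit point of $(L(q)/s,\ell)$, where $\ell$
is an admissible measure. Then, for even $j$, the coefficients
$c_j=\ell_\infty(z^j)$ satisfy
\begin{eqnarray}
(\Lambda-\kappa+j^2+d_j)\,c_j&=&\frac\omega2\,(p+j)(p+j-1)\,c_{j-2}
\nonumber\\
&&+\;\frac\omega2\,(p-j)(p-j-1)\,c_{j+2}\,.\label{eq-rec}
\end{eqnarray}
Moreover, consider any probability measure solving {\rm(\ref{eq-rec})}
with $q=\Lambda=0$. Then $0<\omega\re c_2<1$ if $a_\infty<1$, and
$\omega c_2=1$ if $a_\infty=1$.
\end{lemma}

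\noindent{\bf Proof.} For odd $j=2k+1$,
$$
1-m_j=1-m_1+\EE(1-U^k)+\EE\big((e^{2i\eta}-1)(1-U^k)\big)\,.
$$
So $\delta_j=\delta_1+\Oo(s+\sqrt{s\delta_1})$, and $\ell(z^j)\to0$ by
(\ref{eq-cj}). For even $j$, apply $\ell$ to (\ref{eq-taylor}) with
$K=3$. The first order terms are products of a coefficient
$\Oo(\sqrt{s\delta_j})=\Oo(s)$ with an odd Fourier coefficient, hence
$o(s)$. In the second order terms the factor $e^{2ij\eta}$ can be
dropped, since for each $\epsilon>0$
$$
\EE\,r^2|e^{2ij\eta}-1|\leq\epsilon\sqrt{2s\delta_j}
+2\,\EE(r^2;r>\epsilon)\leq C\epsilon s+o(s)\,.
$$
Division by $s$ gives (\ref{eq-rec}).

For $q=\Lambda=0$ and $j\geq2$, the recursion implies
$$
(j+1)\big(|c_{j+2}|-|c_j|\big)\;\geq\;(j-1)\big(|c_j|-|c_{j-2}|\big)\,.
$$
If one difference were positive, $|c_j|$ would diverge like a harmonic
series. Thus $|c_j|$ is non-increasing. The equation for $j=2$ reads
$(4+d_2)c_2=\omega(1+3c_4)$. It follows that $c_2\neq0$ and
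$$
c_2=\frac\omega{4+d_2-3\omega c_4/c_2}\,.
$$
The denominator has real part at least $1$, so $\re c_2>0$. If
$\omega\re c_2=1$, then $\omega=1$ and the measure is carried by
$z^2=1$. Hence $c_2=c_4=1$, $d_2=0$ and $a_\infty=1$. Conversely, if
$a_\infty=1$, then $\omega=1$ and $d_j=0$. The recursion gives
$c_{j+2}-c_j=(c_2-1)/(j+1)$, and boundedness forces $c_2=1$.
\hfill$\Box$

\begin{proposi}\label{prop-lyap}
Consider a Lindeberg sequence with $a\to a_\infty$. Then
$\gamma/s\to\frac12$ if $a_\infty=0$, and $\gamma/s\to0$ if $a_\infty=1$.
Otherwise all limit points of $\gamma/s$ lie in $(0,\frac12)$. In all
cases $\hat\gamma/s\to1$.
\end{proposi}

\noindent{\bf Proof.} By (\ref{eq-phi}),
$\gamma=\frac12(s-\re wc_2)+o(s)$, where $c_2$ belongs to a stationary
measure. Now use (\ref{eq-cj}) or Lemma \ref{lem-limit}. The last claim
is (\ref{eq-zero}) with $p=1$. \hfill$\Box$

\section{Estimates on the correlation decay}\label{sec-decay}

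The next result does not use the Lindeberg condition. Its constants
remain uniform when $\gamma$ is much smaller than $s$.

\begin{proposi}\label{prop-gap}
Suppose $\gamma>0$ and put $\xi=s/\gamma\geq1$. The stationary measure
$\nu$ is unique, and:

\noindent{\rm (i)} The equation $u-\Ll_0u=\phi-\gamma$ has a continuous
solution with $\|u\|_\infty\leq C\xi$.

\noindent{\rm (ii)} $L$ extends analytically to $|q|\leq c/\xi$, and
there is an admissible functional for each such $q$.
\end{proposi}

\noindent{\bf Proof.} {\it Step 1: growth in every direction.} Write
$$
\log\|\TV(n)x\|=\Mm_n+A_n\,,\qquad A_n=\sum_{k<n}\phi(x_k)\geq0\,,
$$
where $\Mm_n$ is a martingale with $\EE\Mm_n^2\leq ns$. Then
$\phi_n(x)=\EE\log\|\TV(n)x\|$ is non-negative and non-decreasing in
$n$, and the expected negative part of $\log\|\TV(n)x\|$ is at most
$\sqrt{ns}$. Call $x,y$ separated if $\re z(x)\overline{z(y)}\leq3/4$.
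In this case $\|g\|\leq C\max(\|gx\|,\|gy\|)$ for all $g$, whence
\begin{equation}\label{eq-sep}
n\gamma\;\leq\;\EE\log\|\TV(n)\|\;\leq\;
\phi_n(x)+\phi_n(y)+2\sqrt{ns}+C\,.
\end{equation}
Take $n=\lceil K\xi^2/s\rceil$ with a large constant $K\geq16$. Then
$\phi_n(x)+\phi_n(y)\geq n\gamma/2$ for separated $x,y$.

Let $\bar\nu$ be the average of the laws of $x_0=x,\dots,x_{n-1}$. Lemma
\ref{lem-fourier} and $s/\delta_1\to0$ give $|\bar\nu(z)|\leq1/2$. So
the directions separated from $x$ have $\bar\nu$-measure at least
$1/7$. By monotonicity and the Markov property,
$$
\phi_{2n}(x)\geq\bar\nu(\phi_n)\geq
\tfrac17\big(n\gamma/2-\phi_n(x)\big)\geq
\tfrac17\big(n\gamma/2-\phi_{2n}(x)\big)\,.
$$
With $N=2n$, we conclude that $\phi_N\geq n\gamma/16\geq\xi$.

{\it Step 2: exponential moments.} A stationary measure $\nu$ also
satisfies $|\nu(z)|\leq1/2$, as well as $\nu(\phi_N)\leq N\gamma$.
Integrate (\ref{eq-sep}) at time $N$ over the separated pairs, which
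have $\nu\otimes\nu$-measure at least $1/7$. This gives
$\sup\phi_N\leq\EE\log\|\TV(N)\|\leq C\xi$.

Let $0\leq t\leq c/\xi$. Expanding the product and using the Markov
property (Khasminskii's argument),
$$
\EE e^{tA_N}\leq\EE\prod_{k<N}\big(1+2t\phi(x_k)\big)
\leq\sum_{m\geq0}(2t\sup\phi_N)^m\leq2\,.
$$
From $M_2=\Oo(s)$ one gets $\EE e^{t\Mm_N}\leq(1+Ct^2s)^N\leq C$. Apply
the Cauchy-Schwarz inequality, with $x$ each of two basis vectors. For
some $c_0>0$ this yields
\begin{equation}\label{eq-expmom}
\EE\,\|\TV(N)\|^{c_0/\xi}\leq C\,.
\end{equation}

{\it Step 3: contraction.} Let $\alpha=c_1/\xi$ with a small constant
$c_1\leq\min(\alpha_0,c_0/5)$. By Step 1, (\ref{eq-expmom}) and
$e^y\leq1+y+y^2e^{|y|}$,
$$
\sup_x\EE\|\TV(N)x\|^{-2\alpha}\leq1-2c_1+Cc_1^2\leq1-c_1\,.
$$
Now (\ref{eq-dist}) and the Cauchy-Schwarz inequality imply
$[\Ll_0^Nf]_\alpha\leq(1-c_1)[f]_\alpha$. Hence $\nu$ is unique and
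\begin{equation}\label{eq-gap}
\|\Ll_0^{kN}f-\nu(f)\|_\alpha\leq2(1-c_1)^k[f]_\alpha\,.
\end{equation}
By (\ref{eq-holder}) and (\ref{eq-expmom}), $[\phi_N]_\alpha\leq C\xi$.
Since $(1-\Ll_0)\phi_N=(1-\Ll_0^N)\phi$, the function
$u=\sum_{k\geq0}\Ll_0^{kN}(\phi_N-N\gamma)$ has the properties in (i).

The same two estimates show that $\Ll_q^N$ is analytic in
$|q|<\alpha$, with norm at most $C$ on the H\"older space. Thus
$\|\Ll_q^N-\Ll_0^N\|\leq C|q|/\alpha$. By (\ref{eq-gap}) and analytic
perturbation theory \cite{Kat}, $\Ll_q^N$ has a simple dominant
eigenvalue for $|q|\leq c\alpha$. Its eigenfunction is close to $1$, and
its normalized eigenfunctional $\ell$ is analytic in $q$ and has norm at
most $C$. As $\Ll_q$ commutes with $\Ll_q^N$, we have
$\ell\Ll_q=\ell(\Ll_q1)\,\ell$. The number $\ell(\Ll_q1)=1+\Oo(s)$ equals
$e^{L(q)}$ for real $q$. This proves (ii). \hfill$\Box$

\vspace{.2cm}

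As usual \cite{BL}, the spectral gap implies $\gamma=L'(0)$ and
$\sigma=L''(0)$. Part (i) decomposes $\log\|\TV(n)x\|-n\gamma$ into a
martingale and a bounded term. So, if $x_0$ has law $\nu$ and
$Z=\log\|T_1x_0\|$,
\begin{equation}\label{eq-W}
W=Z+u(x_1)-u(x_0)\quad\mbox{satisfies}\quad
\EE(W|x_0)=\gamma\,,\quad\EE W^2=\sigma+\gamma^2\,.
\end{equation}
If $\gamma\geq cs$, then (ii) and (\ref{eq-zero}) show that $L/s$ is
analytic and bounded in a fixed disc.

\section{Perturbation theory away from the anomaly}\label{sec-pert}

Consider a Lindeberg sequence with $a\to0$. Then $\gamma\sim s/2$ by
Proposition \ref{prop-lyap}, and Lemma \ref{lem-fourier} gives
\begin{equation}\label{eq-sps}
L(q)/s\;\to\;\kappa=q(q+2)/4\,,
\end{equation}
both for real $|q|\leq b$ and uniformly in a complex disc. Therefore
$\sigma/\gamma\to1$, and all higher cumulants are $o(\gamma)$.

\vspace{.2cm}

\noindent{\bf Proof of Theorem \ref{theo-rate}.} Proposition
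\ref{prop-lyap} gives $\gamma\geq cs$, so admissible functionals exist
in a fixed disc. Let $\delta_1\geq\delta>0$, and put $\mu=\sqrt{M_4}$
and $\Delta_j=s+\delta_j$. By the Cauchy-Schwarz inequality,
$s\leq C\mu$ and $M_3\leq C\mu\sqrt s$. By (\ref{eq-cj}),
$c_{\pm1}=\Oo(\sqrt s)$. Hence (\ref{eq-taylor}) with $j=0$ and $K=4$
gives
\begin{equation}\label{eq-rate0}
|L(q)-\kappa s|\leq C\Big(\mu^2+|w|\max|c_{\pm2}|
+\mu\sqrt s\,\max|c_{\pm3}|\Big)\,.
\end{equation}

For $|j|=2,3$ use $K=3$. Dropping $e^{2ij\eta}$ in the second order
terms costs $\Oo(\mu\sqrt{\delta_j})$. The coefficient of $c_j$ is then
$e^{L(q)}-m_j-(\kappa-j^2)s$. By the Schwarz lemma it equals
$1-m_j+j^2s+\Oo(|q|s)$. Since $\re(1-m_j)\geq0$, its modulus is at least
$c\Delta_j$ in a sufficiently small fixed disc. Thus
\begin{equation}\label{eq-ratej}
|c_j|\leq C\Big(\sqrt{\frac s{\Delta_j}}\,\max|c_{j\pm1}|
+\frac{|w|}{\Delta_j}\,\max|c_{j\pm2}|+\frac\mu{\sqrt{\Delta_j}}\Big)\,.
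\end{equation}

Suppose first that $\delta_3\geq\delta^2/32$. Then
$c_{\pm3}=\Oo(\sqrt s)$, and (\ref{eq-ratej}) gives
$$
|wc_{\pm2}|\leq C\big(a|w|+\mu\sqrt{a|w|}\big)\leq C(a|w|+\mu^2)\,.
$$
Otherwise $|m_{j+3}-m_j|\leq\sqrt{2\delta_3}\leq\delta/4$ for all $j$.
Comparing with $m_{\pm1}$ shows that
$\delta_2,\delta_4,\delta_5\geq\delta/2$. The corresponding $c_j$ are
therefore $\Oo(\sqrt s)$. Now (\ref{eq-ratej}) gives first
$c_{\pm3}=\Oo(\mu/\sqrt s)$ and then $c_{\pm2}=\Oo(\mu)$. In both cases
(\ref{eq-rate0}) is $\Oo(\mu^2+a|w|)$, and Cauchy's estimates give the
bounds on the cumulants.

Finally, $\Ll_21=\EE\cosh2r+\re\,z\,\EE(\beta\,r^{-1}\sinh2r)$. The first
term is $1+2s+\Oo(M_4)$ and the coefficient of $z$ is $\Oo(M_3)$. Since
$c_{\pm1}=\Oo(\sqrt s)$, we get $L(2)=2s+\Oo(M_4)$. \hfill$\Box$

\section{The variance at the anomaly}\label{sec-anomaly}

\begin{proposi}\label{prop-anomaly}
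For a Lindeberg sequence with $a\to a_\infty\in(0,1)$, all limit points
of $\sigma/\gamma$ lie in $(1,\infty)$.
\end{proposi}

\noindent{\bf Proof.} We have $\gamma\geq cs$. Passing to a subsequence,
we may suppose that (\ref{eq-limit}) holds and that $L(q)/s$ converges
to an analytic function $\Lambda(q)$ in a disc. Then
$\sigma/\gamma\to\Lambda''(0)/\Lambda'(0)$.

{\it Step 1: the limiting process.} As limits of $(1-m_j)/s$, the $d_j$
form a negative definite sequence. So there is a real L\'evy process
$\eta_t$ with bounded jumps such that $\EE e^{2ij\eta_t}=e^{-td_j}$ for
even $j$. Let $g_t$ be the L\'evy process in ${\rm SL}(2,\RR)$ driven by
the rotations $R_{\eta_t}$ and by an independent Brownian motion
$P_{\beta_t}$ with $\EE|\beta_t|^2=t$ and $\EE\beta_t^2=\omega t$. All
moments of $\|g_t\|$ are finite. The induced process $\varphi_t$ on
directions has a semigroup $\Ss_t$ which preserves $C^2$ and commutes
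with the shift by $\pi$. On $\pi$-periodic functions its generator is
$$
\Aa=V\partial_\varphi^2+\tfrac12V'\partial_\varphi+{\cal J}\,,\qquad
V=1-\omega\cos2\varphi\,,\qquad{\cal J}z^j=-d_jz^j\,.
$$
Moreover $\EE\log\|g_tx\|=\frac12\int_0^t\Ss_{t'}V(x)\,dt'$.

Every invariant measure solves (\ref{eq-rec}) with $q=\Lambda=0$. By
Lemma \ref{lem-limit}, it gives $V$ a positive mean. By compactness of
the set of occupation measures, $\inf_x\EE\log\|g_tx\|>0$ for some $t$.
As in Step 3 of the proof of Proposition \ref{prop-gap}, $\Ss_t$ then
contracts a H\"older seminorm. Hence the invariant measure $\nu_\infty$
is unique. With $\bar V=\nu_\infty(V)>0$, the integral
$v=\int_0^\infty(\Ss_tV-\bar V)\,dt$ converges uniformly.

{\it Step 2: an intertwining.} For small $q>0$ take $\ell_\infty$ from
Lemma \ref{lem-limit}. Let $\tilde\ell_q$ be its convolution with the
probability density proportional to $|\sin\varphi|^{p-1}$. By
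integration by parts, the Fourier coefficients $k_j$ of this density
satisfy
$$
(j-1+p)\,k_j=(j-1-p)\,k_{j-2}\,.
$$
Multiply (\ref{eq-rec}) by $k_j$, and use
$$
(j+p)(j-1-p)=j(j-1)-\kappa\,,\qquad(j-p)(j+1+p)=j(j+1)-\kappa\,.
$$
For $\tilde c_j=k_jc_j$ this gives
$$
(\Lambda-\kappa+j^2+d_j)\,\tilde c_j=\frac\omega2\Big[
\big(j(j-1)-\kappa\big)\tilde c_{j-2}
+\big(j(j+1)-\kappa\big)\tilde c_{j+2}\Big]\,.
$$
This is the case $f=z^j$ of the identity
\begin{equation}\label{eq-FK}
\tilde\ell_q\big((\Aa+\kappa V)f\big)=\Lambda(q)\,\tilde\ell_q(f)\,,
\end{equation}
which thus holds for all $\pi$-periodic $f\in C^2$. The parameter $q$
now enters the operator only through the potential $\kappa V$.

Taking $f=1$ gives $\Lambda=\kappa\tilde\ell_q(V)$. Taking
$f=\int_0^t(\Ss_{t'}V-\bar V)\,dt'$ and letting $t\to\infty$ gives
$\bar V-\tilde\ell_q(V)+\kappa\tilde\ell_q(Vv)=\Lambda\tilde\ell_q(v)$.
Consequently
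$$
\Lambda(q)=\kappa\bar V+\kappa^2\big(\tilde\ell_q(Vv)
-\tilde\ell_q(V)\,\tilde\ell_q(v)\big)\,.
$$
By (\ref{eq-FK}), every limit point of $\tilde\ell_q$ as $q\downarrow0$
is invariant on $\pi$-periodic functions, and so agrees with
$\nu_\infty$ on them. Hence
$\Lambda=\kappa\bar V+\frac12\kappa^2\Sigma+o(\kappa^2)$, where
$$
\Sigma=2\,\nu_\infty\big((V-\bar V)v\big)
=\lim_{t\to\infty}\frac1t\,{\rm Var}\int_0^tV(\varphi_{t'})\,dt'\;\geq0\,.
$$
Since $\kappa=q/2+q^2/4$, we obtain
\begin{equation}\label{eq-ratio}
\lim\frac\sigma\gamma\;=\;1+\frac\Sigma{2\bar V}\,.
\end{equation}

{\it Step 3: $\Sigma>0$.} Start the process with law $\nu_\infty$. The
martingale $v(\varphi_t)-v(\varphi_0)+\int_0^t(V(\varphi_{t'})-\bar V)\,dt'$
has variance $t\Sigma$. If $\Sigma=0$, then almost surely
\begin{equation}\label{eq-cob}
\Big|\int_0^t(V(\varphi_{t'})-\bar V)\,dt'\Big|\leq2\|v\|_\infty
\qquad\mbox{for all }t\,.
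\end{equation}
As $t\to0$, the variable $(\varphi_t-\varphi_0)/\sqrt t$ tends to a
centered Gaussian of variance at least $2V(\varphi_0)$, uniformly in
$\varphi_0$. So a finite set on which $V>0$ cannot support $\nu_\infty$.
In particular, $V$ is not constant on the support. There are thus
concentric intervals $I\subset I'$ of different lengths with
$\nu_\infty(I)>0$ and $\inf_{I'}V>\bar V$.

For small $t_0$, the process started anywhere in $I$ is in $I$ at time
$t_0$ with probability at least $1/3$. It leaves $I'$ before $t_0$ with
probability at most $1/6$. By the Markov property, it stays in $I'$ up
to time $kt_0$ with probability at least $6^{-k}$. For large $k$ this
contradicts (\ref{eq-cob}). \hfill$\Box$

\vspace{.2cm}

When $a\to1$ the limiting process is reducible, and it no longer
determines the variance. We use the uniform bound on $u$ instead.

\begin{proposi}\label{prop-degenerate}
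For a Lindeberg sequence with $0<\gamma=o(s)$, one has $\sigma\geq cs$.
\end{proposi}

\noindent{\bf Proof.} Use the notation of (\ref{eq-W}). Put
$X=u(x_0)-u(x_1)=Z-W$ and $\theta=14\gamma/s$, which is eventually at
most $1$. We have
$$
e^y-1\geq y+\tfrac13\min(y^2,1)\,,\qquad
\theta^2\min(Z^2,1)\leq2\min(\theta^2X^2,1)+2\theta^2W^2\,.
$$
Since $\EE(X|x_0)=\phi(x_0)-\gamma$, it follows that
$$
\EE(e^{\theta X}-1|x_0)\geq\theta\big(\phi(x_0)-\gamma\big)
+\frac{\theta^2}6\,\EE\big(\min(Z^2,1)|x_0\big)
-\frac{\theta^2}3\,\EE(W^2|x_0)\,.
$$
By (\ref{eq-phi}), $\phi\geq0$ and, uniformly in $x_0$,
$$
\phi(x_0)+\EE\big(\min(Z^2,1)|x_0\big)
=\EE(\im\beta z)^2+\EE(\re\beta z)^2+\Oo(M_3)=s+o(s)\,.
$$
As $\theta\gamma=\theta^2s/14$, we conclude that
$$
\EE(e^{\theta X}-1|x_0)\geq
\theta^2\Big(\frac s{14}-\frac13\,\EE(W^2|x_0)\Big)\,.
$$
Multiply by $e^{-\theta u(x_0)}$ and average. The left hand side becomes
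$\EE e^{-\theta u(x_1)}-\EE e^{-\theta u(x_0)}$, which is $0$ by
stationarity. By Proposition \ref{prop-gap}, $\theta\|u\|_\infty\leq C$.
Therefore $\sigma+\gamma^2=\EE W^2\geq cs$, while $\gamma^2=o(s)$.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof of Theorem \ref{theo-main}.} Every subsequence has a
further subsequence along which $a\to a_\infty$. Combine Proposition
\ref{prop-lyap} with (\ref{eq-sps}) and Propositions \ref{prop-anomaly}
and \ref{prop-degenerate}. The ratios $\sigma/\gamma$ and
$\hat\gamma/(2\gamma)$ both tend to $1$ if $a_\infty=0$, have all their
limit points in $(1,\infty)$ if $0<a_\infty<1$, and tend to $\infty$ if
$a_\infty=1$. This proves (i) and the equivalences. The remaining claims
follow from (\ref{eq-sps}). \hfill$\Box$

\section{Heavy tails}\label{sec-heavy}

\noindent{\bf Proof of Theorem \ref{theo-heavy}.} By (\ref{eq-cj}), the
admissible measures converge weakly to the uniform probability measure
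$dx$. By (\ref{eq-taylor}), the functions $(\Ll_q1-1)/s$ are bounded in
$\|\cdot\|_{\alpha_0}$ for complex $|q|\leq\alpha_0$. So is their
derivative $\phi/s$ at $q=0$. Put $\Psi(q)=\int(\Ll_q1-1)\,dx$. By
equicontinuity, for small real $q$,
$$
L(q)=\Psi(q)+o(s)\,,\qquad\gamma=\Psi'(0)+o(s)\,.
$$
Write $\|Tx\|=\cosh r\,|1+\sqrt t\,e^{i\psi}|$, where $t=\tanh^2r$ and
$\psi$ is uniform under $dx$. Expanding the logarithm gives
$\int\log\|Tx\|\,dx=\log\cosh r=F(\sinh r)$ and
$$
\int\log^2\|Tx\|\,dx=\frac14\log^2(1-t)+\frac12\sum_{k\geq1}\frac{t^k}{k^2}
=G(\sinh r)\,.
$$
For the last equality, apply $y\partial_y=2t(1-t)\partial_t$ with
$y=\sinh r$ to both sides. Thus $\Psi'(0)=\EE F(\sinh r)$ and
$\Psi''(0)=\EE G(\sinh r)$.

Now $\log\cosh r\geq cr^2/(1+r)$ and $\EE\,r^2(1+r)\leq Cs$. The
Cauchy-Schwarz inequality gives $\Psi'(0)\geq cs$, and so
$\gamma\geq cs$. By Proposition \ref{prop-gap}, $(L-\Psi)/s$ is analytic
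and bounded in a fixed disc. Vitali's theorem yields
$\sigma=\Psi''(0)+o(s)$.

Finally, $y(G-F)'=\log(1+y^2)-y^2/(1+y^2)>0$. Together with the behavior
at $0$ and $\infty$, this shows that $(G-F)(\sinh r)$ is comparable to
$\min(r^4,r^2)$. The expectation of the latter is $o(s)$ exactly when
$\EE(r^2;r>\epsilon)=o(s)$ for all $\epsilon>0$. \hfill$\Box$

\begin{proposi}\label{prop-counter}
There is a weakly disordered sequence of uniformly bounded matrices
with $\delta_1=1$ and $\lim\sigma/\gamma<1$.
\end{proposi}

\noindent{\bf Proof.} Let $J=R_{\pi/2}$, let $n,n'$ be independent and
uniform on $\{0,1\}$, and set $T^{(0)}=J^nR_{\pi/6}e^{P_r}J^{n'}$ with a
deterministic $r>0$. As $r\to0$, this is a Lindeberg sequence with
$a\to0$. So Proposition \ref{prop-gap} applies in a fixed disc, and the
estimates below are uniform in it.

Put $h=\sinh^2r$, $m=e^{2\pi i/3}$ and $\rho=e^{L(q)}$. For even $j$, the
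eigenvalue equation is $\rho\,c_j=m^{j/2}\sum_{k\;{\rm even}}t_{j,k}c_k$,
where
$$
\sum_kt_{j,k}z^k=(\cosh r+z\sinh r)^{p-j}(\cosh r+\bar z\sinh r)^{p+j}z^j\,.
$$
The terms with $|k-j|\geq2l$ contribute $\Oo(h^l)$, and
$t_{-j,-k}=t_{j,k}$. The binomial series gives
$t_{j,j}=1+(\kappa-j^2)h+\Oo(h^2)$ and
\begin{eqnarray*}
t_{0,0}&=&1+\kappa h+\tfrac14\kappa(\kappa-2)h^2
\big(1+\tfrac19(\kappa-6)h\big)+\Oo(h^4)\,,\\
t_{0,2}\,t_{2,0}&=&\tfrac14\kappa(\kappa-2)h^2
\big(1+(\tfrac23\kappa-2)h\big)+\Oo(h^4)\,.
\end{eqnarray*}
Since $m,m^2\neq1$, the coefficients $c_{\pm2},c_{\pm4},c_{\pm8}$ are
$\Oo(h)$, and so $\rho=1+\kappa h+\Oo(h^2)$. Then
$\rho-t_{6,6}=36h+\Oo(h^2)$ gives $c_{\pm6}=\Oo(h)$, which in turn gives
$c_{\pm4}=\Oo(h^2)$. The equations for $j=0,\pm2$ now yield
$$
\rho=t_{0,0}+t_{0,2}\,t_{2,0}\sum_\pm
\frac{m^{\pm1}}{\rho-m^{\pm1}t_{2,2}}+\Oo(h^4)\,.
$$
The sum equals $-1+(\kappa-\frac43)h+\Oo(h^2)$. Hence
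$$
\rho=1+\kappa h+\tfrac19\kappa^2(\kappa-2)h^3+\Oo(h^4)\,,\qquad
\frac{\rho''(0)}{\rho'(0)}=1-\frac29h^2+\Oo(h^3)\,,
$$
where the derivatives are taken in $q$.

Fix $r$ so small that this ratio is less than $1$. Let $T$ be $T^{(0)}$
with probability $\epsilon$, and $J^n$ otherwise. As $\epsilon\to0$, this
sequence is weakly disordered with $m_1=0$. On $\pi$-periodic functions
its transfer operator is $1-\epsilon+\epsilon\Ll_q^{(0)}$, so
$e^L=1-\epsilon+\epsilon\rho$. Therefore
$\sigma/\gamma\to\rho''(0)/\rho'(0)<1$. \hfill$\Box$

\section{Application to the Anderson model}\label{sec-Anderson}

Consider the equation
$-\psi_{n+1}-\psi_{n-1}+\lambda v_n\psi_n=E\psi_n$ with an i.i.d.\ real
potential and $E=-2\cos k$, $0<k<\pi$.

\begin{coro}
{\rm (i)} Suppose only that $\EE v=0$ and $\EE v^2=1$. Let $\lambda\to0$,
and let the energy vary with $\lambda$ such that
$\lambda^2/\sin^3k\to0$. Then $\liminf\sigma/\gamma\geq1$, and
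$$
\sigma/\gamma\to1\quad\Longleftrightarrow\quad
\hat\gamma/\gamma\to2\quad\Longleftrightarrow\quad
|E|/\lambda^2\to\infty\,.
$$
{\rm (ii)} Suppose that ${\bf P}(|v|>t)$ is regularly varying of index
$-\tau$, with $0<\tau<2$, and that $k/\pi$ is fixed and irrational. Then
$\sigma/\gamma\to2/\tau$ as $\lambda\to0$.
\end{coro}

\noindent{\bf Proof.} Put $y=\lambda v/(2\sin k)$. In the basis used in
\cite{SSS}, the transfer matrix is
$Tx=e^{ik}\big((1-iy)x-iy\bar x\big)$. Therefore
$$
\eta=k-\arctan y\,,\qquad
\beta=i\,{\rm arsinh}(y)\,e^{-i\arctan y}\,,\qquad\sinh r=|y|\,.
$$
Furstenberg's theorem gives $\gamma>0$ \cite{BL}.

(i) Let $s_0=\EE y^2=\lambda^2/(4\sin^2k)$. From $\EE y=0$ one gets
$\EE\beta=\Oo(s_0)$ and $m_j=e^{2ijk}+\Oo(s_0)$. Dominated convergence
gives $s\sim s_0$, $w\sim-s_0$ and
$\EE(\|T\|^2;r>\epsilon)=o(s_0)$ for each $\epsilon>0$. The hypothesis on
$k$ implies $s_0/\delta_1\to0$. Lemma \ref{lem-center} applies with
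$\varrho=\Oo(s_0/\delta_1)$, so that $\varrho^2\delta_1=o(s_0)$. Centering
thus changes $\beta$ by $o(\sqrt{s_0})$ in $L^2$, $r$ by $o(1)$ uniformly,
and $m_j$ by $\Oo(s_0)$. The result is a Lindeberg sequence with $b=2$,
for which $a$ is comparable to
$$
\frac{s_0}{s_0+|\sin2k|}=\frac{\lambda^2}{\lambda^2+4|E|\sin^3k}\,.
$$
Under our hypothesis this tends to $0$ if and only if
$|E|/\lambda^2\to\infty$. Theorem \ref{theo-main} concludes the proof.

(ii) Take $0<b<\tau$. Let $f$ be continuous, $\Oo(t^2)$ at $0$ and
$\Oo(t^b)$ at infinity. By Karamata's theorem \cite{BGT},
$$
\frac{\EE f(|y|)}{{\bf P}(|y|>1)}\;\to\;
\int_0^\infty f(t)\,\tau\,t^{-\tau-1}dt\,.
$$
So $s$ and $M_2$ are comparable to ${\bf P}(|y|>1)$, and
$\lambda^2=o(s)$. Then $\beta/\sqrt s$ is bounded in $L^2$ and tends to
$0$ in probability, whence $\EE\beta=o(\sqrt s)$. Also
$m_j\to e^{2ijk}\neq1$ for all $j\geq1$. Centering thus changes $r$ by
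$o(\sqrt s)$ uniformly. It changes the expectations of $r^2$,
$F(\sinh r)$ and $G(\sinh r)$ by $o(s)$, because these functions have
derivatives $\Oo(r)$. Hence Theorem \ref{theo-heavy} applies. Since
$tG'(t)=2F(t)$, an integration by parts gives
$$
\lim\frac\sigma\gamma
=\frac{\int_0^\infty G(t)\,t^{-\tau-1}dt}{\int_0^\infty F(t)\,t^{-\tau-1}dt}
=\frac2\tau\,.
$$
\hfill$\Box$

\vspace{.2cm}

Part (ii) proves, at these energies, the ratio predicted in \cite{Tex}.
It includes the value $2$ found for the Lloyd model in \cite{DLA}.

\end{document}
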